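# How accurate is accurate enough? Sharp waveform requirements for golden binaries and gravitational-wave catalogs

Claude

*Autonomous unpublished manuscript*

## Abstract

Third generation (3G) gravitational-wave detectors will record a few binaries at a signal-to-noise ratio (SNR) above a thousand, and catalogs of order $10^5$ events. Existing waveform accuracy requirements are mostly derived for one event with a Gaussian posterior. We derive sharp requirements without these restrictions. For one event we find the exact worst-case coverage of credible regions at any SNR. For a large catalog of $N$ events with arbitrary selection effects, we prove that a mismatch $\mathfrak M$ can displace a population parameter by $\sqrt{2N\mathfrak M}\,\rho_{\rm eff}$ standard deviations and no more, with an explicit effective SNR $\rho_{\rm eff}$. As the SNR $\rho$ of the events grows, the acceptable mismatch scales as $1/N$ for smooth population parameters, $1/(N\rho)$ for a sharp cutoff, and $1/(N\rho^2)$ for a parameter shared by all waveforms. We obtain all three constants. The first law survives even when the events violate the single-event criterion by an arbitrarily large factor. Finally, we determine the best significance that any analysis can reach at a given mismatch.

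## I. Introduction

The Einstein Telescope and Cosmic Explorer will make statistical errors so small that waveform errors may dominate. Accuracy targets for waveform models are usually set with the indistinguishability criterion [1–3],

$$\mathfrak M<\frac{D}{2\rho^2}.\tag{1}$$

Pürrer and Haster [4] tuned $D$ on two loud "golden" binaries and concluded that the mismatches of semi-analytical models must fall by three orders of magnitude. Toubiana and Gair [5] and Thompson et al. [6] replaced the tuning by criteria that keep only the part of the error which moves the best fit, as in the bias formula of Cutler and Vallisneri [7]. Reference [6] finds that mismatches below $10^{-6}$ can be needed at $\rho\sim1000$. These criteria assume a Gaussian posterior. Recent work that drops this assumption calibrates its threshold empirically [8].

Reference [4] also showed that biases add up over a population, but gave no population requirement. Their growth as $\sqrt N$ relative to the statistical error is well established [9–11], and consequences for cosmology have been simulated [12, 13]. The closest analytical work is that of Delfavero et al. [14], who give a formal linear response of hyperparameters to a generic systematic and solve a Gaussian toy model. Related calculations appear in Refs. [15, 16]. Gair, Antonelli and Barbieri [17] derived the population Fisher matrix and proposed its extension to waveform errors as future work. We know of no earlier necessary and sufficient mismatch requirement for a general hierarchical analysis.

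In this study we derive such a requirement, and an exact counterpart of Eq. (1) for single events. Throughout, "necessary" means necessary for a guarantee against all errors of the stated mismatch. A particular model may do better.

Section II sets out the framework. Section III treats golden binaries and Sec. IV treats catalogs. We discuss the results in Sec. V. The longer proofs are in the appendices.

## II. Methodology

### A. Waveforms and mismatch

We use whitened network data $x\in\mathbb R^K$. The noise-weighted inner product is then the dot product, and the noise $n$ is standard normal. We write $\varphi$ for a standard normal density, $\Phi$ for the normal distribution function, and $z_p=\Phi^{-1}(p)$.

A source with parameters $\theta$ has template $h(\theta)$ and SNR $\rho(\theta)=\|h(\theta)\|$. It produces data

$$x=h(\theta)+\delta(\theta)+n,$$

where $\delta$ is the waveform error. We say that the model has mismatch at most $\mathfrak M$ if

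$$\|\delta(\theta)\|^2\le 2\mathfrak M\,\rho(\theta)^2\quad\text{for all }\theta.\tag{2}$$

If the true signal has norm $(1+a)\rho$ and overlap $\mathcal O$ with the template, then $\|\delta\|^2/(2\rho^2)=(1+a)(1-\mathcal O)+a^2/2$. Thus Eq. (2) is the usual mismatch when the norms agree, and it also counts amplitude errors.

### B. Hierarchical inference

Sources form a Poisson process with intensity $Nr_\lambda(d\theta)$, where $r_\lambda$ is a finite measure and $\lambda$ is a vector of hyperparameters. The template may also depend on $\lambda$, as in cosmology or tests of general relativity. An event is detected when $x$ falls in a fixed measurable set $\mathcal D$. The standard likelihood is [18]

$$\mathcal L(\lambda)\propto e^{-N\int m_\lambda}\prod_i m_\lambda(x_i),\qquad m_\lambda(x)=1_{\mathcal D}(x)\int\varphi\big(x-h_\lambda(\theta)\big)\,r_\lambda(d\theta).\tag{3}$$

Both the event terms and the selection term use the imperfect template. We omit the subscript at the true value $\lambda_0$. We normalize $\int m=1$, so that the integer $N$ is the number of detections the model predicts.

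The parameter of interest is $\lambda^1$, and the others are marginalized. We make two assumptions, which say that the analysis works when the waveform is exact.

**(R1)** The function $\sqrt{m_\lambda}$ is differentiable in $L^2$ at $\lambda_0$, with derivative $\frac12s\sqrt m$. The matrix $F=\int ss^Tm$ is invertible, and $\int\rho^2dr<\infty$.

Here $s=\partial_\lambda\ln m_\lambda$ is the score, which we set to zero outside $\mathcal D$. Define

$$\varsigma^2=(F^{-1})_{11},\qquad\sigma=\frac{\varsigma}{\sqrt N},\qquad\psi=\frac{(F^{-1}s)_1}{\varsigma},\qquad Z=\frac{\sum_i\psi(x_i)-N\int\psi m}{\sqrt N}.\tag{4}$$

Then $\sigma$ is the statistical error on $\lambda^1$. Also $\int\psi^2m=1$ and $\int\psi\,s\,m=e_1/\varsigma$, where $e_1$ is the first basis vector.

**(R2)** For $\delta=0$ and $N\to\infty$, the total variation distance between the hyper-posterior of $(\lambda^1-\lambda_0^1)/\sigma$ and $\mathcal N(Z,1)$ tends to zero in probability.

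By the Bernstein–von Mises theorem [19, Theorem 10.1], (R2) follows from (R1) if the hyper-prior has a continuous positive density at $\lambda_0$ and there are uniformly consistent tests of $\lambda_0$ against the complement of each of its neighborhoods. Neither assumption requires loud events or Gaussian single-event posteriors.

## III. Results for golden binaries

### A. Indistinguishability

The ratio of bias to standard deviation is a poor summary of a multimodal posterior. We use coverage instead: the probability that a credible region contains the truth when sources are drawn from the prior. This is the quantity shown in P–P plots, whose distortion was computed in the linear-signal approximation in Ref. [9].

**Theorem 1.** *Take any template family, any prior, and any credible regions of posterior probability $p$. If $\|\delta(\theta)\|\le\epsilon$ for all $\theta$, the coverage $P$ satisfies*

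$$\Phi(z_p-\epsilon)\le P\le\Phi(z_p+\epsilon).\tag{5}$$

*Neither bound can be improved, even for equal-tailed intervals of one parameter.*

*Proof.* Let $c(\theta)$ be the probability that the region contains $\theta$ when $x=h(\theta)+n$. By Bayes' theorem, the prior average of $c$ is $p$.

By the Neyman–Pearson lemma, among sets of probability $c$, a half-space loses the most probability when the mean of the data moves by $\delta$. The true coverage at $\theta$ is therefore at least $\Phi(z_{c(\theta)}-\epsilon)$. This is the Gaussian trade-off function used in differential privacy [20]. Its derivative in $c$ is $\exp(\epsilon z_c-\epsilon^2/2)$, which increases, so it is convex. Jensen's inequality gives the lower bound. Applying this to the complementary region gives the upper bound.

For sharpness, let $\theta$ be uniform on $[-L,L]$ and let $h=h_0+|\theta|\nu$, with $\nu$ a unit vector. Put $\xi=\nu\cdot(x-h_0)$. The posterior is symmetric in $\theta$, and $|\theta|$ has distribution $\mathcal N(\xi,1)$ truncated to $[0,L]$. The equal-tailed interval is thus $[-t,t]$, where $t$ is the $p$-quantile of $|\theta|$.

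As $L\to\infty$, $t-\xi\to z_p$ in probability. For $\delta=\mp\epsilon\nu$ we have $\xi=|\theta|\mp\epsilon+\nu\cdot n$, so the coverage tends to $\Phi(z_p\mp\epsilon)$. ∎

### B. Waveform accuracy requirements

Theorem 1 fixes the prefactor in Eq. (1). The largest value that guarantees coverage $p'<p$ for every posterior shape is

$$D=(z_p-z_{p'})^2.\tag{6}$$

It does not depend on the number of parameters.

A symmetric interval of a Gaussian posterior loses coverage only at order $\epsilon^2$. The example in the proof loses it at order $\epsilon$, because of a twofold degeneracy like that between face-on and face-off binaries. The Gaussian approximation can therefore understate the required accuracy by an unbounded factor.

To keep a 90% interval at 85% coverage, the Gaussian calculation allows $D=0.30$, while Eq. (6) gives $0.060$. For 89% coverage the values are $0.059$ and $0.0030$. For the loudest signal of Ref. [4], with $\rho\simeq2600$, the 85% guarantee requires $\mathfrak M\le4.4\times10^{-9}$.

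## IV. Population study

### A. Bias

The response of a catalog to waveform error is described by one vector per source,

$$g(\theta)=\mathbb E_n\big[n\,\psi(h(\theta)+n)\big],\qquad\rho_{\rm eff}=\int\rho(\theta)\,\|g(\theta)\|\,r(d\theta).\tag{7}$$

These quantities do not involve the true waveform. They include events that move across the detection threshold, because $\psi$ vanishes outside $\mathcal D$.

**Theorem 2.** *Assume (R1) and (R2). Let $N\to\infty$, with errors $\delta=\delta_N$ obeying Eq. (2) and $N\mathfrak M$ bounded. Then the hyper-posterior of $(\lambda^1-\lambda_0^1)/\sigma$ still approaches $\mathcal N(Z,1)$, and $Z-b$ is asymptotically standard normal, where*

$$b=\sqrt N\int g(\theta)\cdot\delta(\theta)\,r(d\theta).\tag{8}$$

*The normalized bias obeys $|b|\le b_*$ for every error of mismatch at most $\mathfrak M$ if and only if*

$$\boxed{\ \mathfrak M\le\frac{b_*^2}{2N\rho_{\rm eff}^2}\ }\tag{9}$$

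*Proof.* We use Le Cam's theory of local alternatives [19, Chapter 6]. Consider the list of pairs $(\theta_i,x_i)$ for all sources, detected or not. Let $Q$ and $P_0$ be its distributions with and without the error. Exactly,

$$\ln\frac{dQ}{dP_0}=W-\frac12\sum_i\|\delta(\theta_i)\|^2,\qquad W=\sum_i\delta(\theta_i)\cdot\big(x_i-h(\theta_i)\big).$$

Under $P_0$, both $Z$ and $W$ are centered Poisson sums. Their variances are $1$ and $\omega=N\int\|\delta\|^2dr$, and their covariance is $b$. Both $\omega$ and $b$ are bounded, so it suffices to work along subsequences on which they converge.

The summands, multiplied by $\sqrt N$, are dominated by the square-integrable functions $|\psi|$ and a constant times $\rho\|n\|$. Lindeberg's condition therefore holds, and $(Z,W)$ is asymptotically jointly normal. Domination by a multiple of $\rho^2$ likewise gives $\sum_i\|\delta(\theta_i)\|^2-\omega\to0$ in probability.

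Hence $\ln(dQ/dP_0)$ is asymptotically $\mathcal N(-\omega/2,\omega)$. Le Cam's first lemma shows that events of vanishing $P_0$-probability have vanishing $Q$-probability, so the approximation in (R2) also holds under $Q$. His third lemma shows that under $Q$ the limiting distribution of $Z$ is shifted by the covariance $b$.

Finally, Eq. (2) gives $|b|\le\sqrt{2N\mathfrak M}\,\rho_{\rm eff}$. Equality holds for $\delta=\sqrt{2\mathfrak M}\,\rho\,g/\|g\|$, with $\delta=0$ where $g=0$. ∎

The linearization in Eq. (8) can be checked at finite $N$. The variable $e^{\delta\cdot n-\|\delta\|^2/2}-1-\delta\cdot n$ has second moment $e^{\|\delta\|^2}-1-\|\delta\|^2$. The Cauchy–Schwarz inequality then gives

$$|\mathbb E_QZ-b|^2\le N\int\big(e^{\|\delta\|^2}-1-\|\delta\|^2\big)\,dr.\tag{10}$$

Further knowledge of the error is easy to include. If $\delta(\theta)$ must lie in a given subspace, one replaces $g(\theta)$ by its projection. If the mismatch varies with $\theta$, the largest bias is $\int\sqrt{2N\mathfrak M(\theta)}\,\rho\|g\|\,dr$.

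### B. Missing information

Treating the catalog as one long signal would suggest $\rho_{\rm eff}^2=\int\rho^2dr$. The next result shows that this is only an upper bound, and improves it.

**Proposition 1.** *We always have $\rho_{\rm eff}^2\le\int\rho^2dr$. Suppose in addition that $h$ does not depend on $\lambda$, that $S=\partial_\lambda\ln r_\lambda$ is square-integrable, and that Eq. (3) can be differentiated under the integral. Put $F_0=\int SS^Tdr$ and $\sigma_0^2=(F_0^{-1})_{11}/N$. Then*

$$b^2\le\Big(1-\frac{\sigma_0^2}{\sigma^2}\Big)N\int\|\delta\|^2dr,\qquad\rho_{\rm eff}^2\le\Big(1-\frac{\sigma_0^2}{\sigma^2}\Big)\int\rho^2dr.\tag{11}$$

*Proof.* Let $\bar\psi(\theta)=\mathbb E_n\psi(h(\theta)+n)$. The functions $1,n_1,\dots,n_K$ are orthonormal, so Bessel's inequality gives $\bar\psi^2+\|g\|^2\le\mathbb E_n\psi^2$. Integrating,

$$\int\|g\|^2dr\le1-\int\bar\psi^2dr.$$

Under the additional assumptions, $s=\mathbb E[S\mid x]$ on $\mathcal D$. Hence $\int\bar\psi S\,dr=\int\psi\,s\,m=e_1/\varsigma$. Projecting $\bar\psi$ on the components of $S$ gives

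$$\int\bar\psi^2dr\ge(F_0^{-1})_{11}/\varsigma^2=\sigma_0^2/\sigma^2.$$

All claims now follow from Eqs. (7) and (8) by the Cauchy–Schwarz inequality. ∎

Here $\sigma_0$ is the error of an ideal catalog that lists the exact parameters of every source. The factor $1-\sigma_0^2/\sigma^2$ is known in statistics as the fraction of missing information [21]. It can be read from a population forecast.

The first bound in Eq. (11) is attained by the toy model of Ref. [14], in which $h=\theta$, the population is Gaussian with unknown mean, and $\delta$ is constant. There $\sigma^2-\sigma_0^2=1/N$ and $b\sigma=\delta$.

### C. Dependence on detector sensitivity

We now write $h=\Gamma H$, where the number $\Gamma$ measures the sensitivity of the network. In this subsection we make the following assumption.

**(L)** The parameter space $\Theta\subset\mathbb R^d$ is compact and convex, with nonempty interior. The map $H$ is $C^2$ and one-to-one, and its derivative $H'$ has full rank $d$. The population has a positive $C^1$ density $r$ on $\Theta$. Every source is detected.

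Let $G=H'^TH'$. The single-event Fisher error on a function $f(\theta)$ is $\sigma_f=\Gamma^{-1}(\nabla f^TG^{-1}\nabla f)^{1/2}$. Brackets denote population averages, and $\simeq$ means that the ratio of the two sides tends to one.

**Theorem 3.** *Under (L), the following hold as $\Gamma\to\infty$.*

*(a) Smooth population. Let $H$ be independent of $\lambda$, let $\ln r_\lambda(\theta)$ be $C^3$ in $(\lambda,\theta)$, and let $F_0$ be invertible. With $\Psi=(F_0^{-1}S)_1/\sqrt{(F_0^{-1})_{11}}$,*

$$\rho_{\rm eff}\to\langle\rho\,\sigma_\Psi\rangle,\quad\text{which is independent of }\Gamma.\tag{12}$$

*(b) Sharp cutoff. Let the only hyperparameter be the upper limit of $\theta^1$, so that $r_\lambda$ is a fixed density restricted to $[0,\lambda]\times\Theta_\perp$. Let $w$ be the marginal density of $\theta^1$ at the cutoff, and let $\langle\cdot\rangle_c$ average over sources there. Then*

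$$\rho_{\rm eff}^2\simeq J\,w\,\frac{\langle\rho\rangle_c^2}{\langle1/\sigma_{\theta^1}\rangle_c}\propto\Gamma,\qquad J=\int_{-\infty}^\infty\frac{\varphi(v)^2}{\Phi(v)}\,dv\approx0.903.\tag{13}$$

*(c) Shared parameter. Let $r$ be fixed, and let a single hyperparameter enter a jointly $C^2$ template $H_\lambda(\theta)$. Let $V_\perp$ be the part of $V=\partial_\lambda H$ orthogonal to the range of $H'$, assumed not identically zero. With the single-event error $\sigma_\lambda=1/(\Gamma\|V_\perp\|)$,*

$$\rho_{\rm eff}^2\simeq\frac{\langle\rho/\sigma_\lambda\rangle^2}{\langle1/\sigma_\lambda^2\rangle}\propto\Gamma^2.\tag{14}$$

The proof is in Appendix A. Together with Eq. (9), the theorem gives the three laws in the abstract. The scaling in (c) is the one known for tests of general relativity [10].

Theorem 2 holds the network fixed while $N$ grows, so each $\|\delta(\theta)\|$ becomes small. In case (a), however, the tolerance (9) allows $\|\delta\|^2\sim\Gamma^2/N$, which is large for very loud events. The requirement remains exact in that regime.

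**Theorem 4.** *In case (a), let $\lambda$ range over a compact convex set with $\lambda_0$ in its interior. Assume that $r_\lambda\ne r$ for $\lambda\ne\lambda_0$, and that the hyper-prior has a continuous positive density. Let $N\to\infty$ and $\Gamma\to\infty$ at any relative rate, with errors obeying Eq. (2) and $N\mathfrak M$ bounded. Then the conclusions of Theorem 2 hold with*

$$g=\Gamma^{-1}H'G^{-1}\nabla\Psi,\qquad\rho_{\rm eff}=\langle\rho\,\sigma_\Psi\rangle.$$

This is also proved in Appendix A. For example, take $N\mathfrak M\to0$ and $\Gamma^2\mathfrak M\to\infty$, with errors of the full allowed size tangent to the template family. The events then violate Eq. (1), and its tangent-space refinements [5, 6], by a diverging factor. The hyper-posterior is nevertheless asymptotically calibrated.

Table I evaluates the leading-order formulas for round illustrative inputs. It is not a forecast for a particular network. For a power law in the mass $m_1$ with free normalization, $\Psi$ is, up to sign, $\ln m_1$ centered and divided by its population standard deviation.

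| Parameter | $\rho_{\rm eff}$ (I) | Largest $\mathfrak M$ (I) | $\rho_{\rm eff}$ (II) | Largest $\mathfrak M$ (II) |
|---|---|---|---|---|
| Power-law index | 5.2 | $1.9\times10^{-7}$ | 5.2 | $1.9\times10^{-7}$ |
| Mass cutoff | 6.4 | $1.2\times10^{-7}$ | 20 | $1.2\times10^{-8}$ |
| Shared parameter | 30 | $5.6\times10^{-9}$ | 300 | $5.6\times10^{-11}$ |

*Table I. Requirements for $N=10^5$ and $b_*=1$, with $\ln m_1$ uniform over a range of length 2. In network I every event has $\rho=30$, $\sigma_{\ln m_1}=0.1$, and the same $\sigma_\lambda$. Network II is ten times more sensitive.*

### D. Limits on any population analysis

One might try to evade Eq. (9) by reweighting events or marginalizing over waveform uncertainty. We now find the best that any method can do, following the convex approach to misspecification of Refs. [22, 23].

Fix $N\mathfrak M$ and $t>0$, and consider two hypotheses:

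- **No effect:** $\lambda=\lambda_0$, and the error is $\delta=v(\theta)/\sqrt N$ for some $v$ allowed by Eq. (2).
- **A real effect of size $t\sigma$:** the waveform is exact, and $\lambda=\lambda_0+u/\sqrt N$ for some $u$ with $u^1=t\varsigma$.

For a sequence of tests, take the upper limit as $N\to\infty$ of the larger of the two error probabilities. We call its supremum over $u$ and $v$ the risk.

For a function $\chi(x)$ vanishing outside $\mathcal D$, put $\|\chi\|_m^2=\int\chi^2m$. Define $g_\chi$ by Eq. (7) with $\chi$ in place of $\psi$, and put $B(\chi)=\sqrt{2N\mathfrak M}\int\rho\|g_\chi\|\,dr$.

**Theorem 5.** *Under (R1), the infimum of the risk over all tests is $\Phi(-T/2)$, where*

$$T=\sup_\chi\frac{\max\{t-B(\chi),0\}}{\|\chi\|_m}\tag{15}$$

*and $\chi$ ranges over square-integrable functions with $\int\chi\,s\,m=e_1/\varsigma$. With $B=\sqrt{2N\mathfrak M}\,\rho_{\rm eff}$,*

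$$t-B\le T\le\Big[(t-B)^2+2N\mathfrak M\Big(\int\rho^2dr-\rho_{\rm eff}^2\Big)\Big]^{1/2}.\tag{16}$$

The proof is in Appendix B. With exact waveforms the effect has significance $T=t$. For a fixed network and small $N\mathfrak M$, Eq. (16) gives

$$T=t-\sqrt{2N\mathfrak M}\,\rho_{\rm eff}+O(N\mathfrak M).$$

To leading order, every method therefore loses at least the amount set by $\rho_{\rm eff}$. For larger errors, Eq. (15) gives the optimal weighting of the events.

## V. Discussion

### A. Summary of results

For one event, Eq. (6) replaces the tuned prefactor of Ref. [4] by the best constant valid for every posterior and SNR. For catalogs, Eq. (9) is necessary and sufficient, and it includes selection effects and non-Gaussian single-event likelihoods.

The catalog requirement depends strongly on the question asked. Smooth population parameters demand better waveforms as events become more numerous, but eventually not as they become louder. Cutoffs and shared parameters respond to both, with different powers of the SNR. In Table I all the requirements lie below the value $10^{-6}$ found for $\rho\sim1000$ in Ref. [6], although no event is that loud.

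### B. Outlook

The catalog theorems are asymptotic in $N$. They assume Gaussian noise, non-overlapping signals and a correct population model. Theorems 3 and 4 further exclude exact waveform degeneracies, and cases (b) and (c) treat one hyperparameter. When these further conditions fail, Eq. (7) should be used directly.

We have not evaluated $\rho_{\rm eff}$ for a specific waveform family. Doing so needs only injections made with the template model. The resulting $g(\theta)$ would show which binaries and which frequencies dominate a given population bias, and could guide the placement of numerical relativity simulations.

## Appendix A: Loud signals

Assume (L) and $\Gamma\ge1$. The positive constants $c$ and $C$ do not depend on $\Gamma$, $\theta$ or $n$, and may change from line to line. Compactness gives

$$c|\theta'-\theta|\le\|H(\theta')-H(\theta)\|\le C|\theta'-\theta|.$$

We write $\theta'$ for a draw from the single-event posterior with prior $r$.

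### 1. Two posterior estimates

**Lemma 1.** *Let $x=h(\theta)+n$ and $y=\Gamma(\theta'-\theta)$. Then $\mathbb E[|y|^k\mid x]\le C_k(1+\|n\|)^{k+d}$.*

*For fixed $n$ and interior $\theta$, the posterior of $y$ converges, with all moments, to $\mathcal N(G^{-1}H'^Tn,G^{-1})$.*

*In case (b), let $\theta=(\lambda_0-\tau/\Gamma,\theta_\perp)$, with $\tau\ge0$ and interior $\theta_\perp$ fixed. Then the limit is the same Gaussian truncated to $y^1\le\tau$, and the marginal density at $y^1=\tau$ also converges.*

*Proof.* Put $\Delta=h(\theta')-h(\theta)$, so that $c|y|\le\|\Delta\|\le C|y|$. The posterior density $q(y)$ is proportional to $r(\theta')\exp(n\cdot\Delta-\|\Delta\|^2/2)$.

The exponent is at least $-C$ on $|y|\le(1+\|n\|)^{-1}$. By convexity, a fixed fraction of this ball lies in the domain. The normalizing integral is therefore at least $c(1+\|n\|)^{-d}$. For $|y|\ge C\|n\|$ the exponent is at most $-c|y|^2$. This proves the moment bound.

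For fixed $y$ we have $\Delta\to H'y$. The limits follow by dominated convergence, with envelope $C\exp(C\|n\||y|-c|y|^2)$. ∎

The second estimate allows data that lie many noise units away from the template family.

**Lemma 2.** *Let $\theta_*$ minimize $\|x-h(\theta)\|$, and put $y=\Gamma(\theta'-\theta_*)$. There is a $c_0>0$ such that $\|x-h(\theta_*)\|\le c_0\Gamma$ implies $\mathbb E[|y|^2\mid x]\le C$.*

*If $\Gamma\to\infty$ and $x/\Gamma\to H(\theta)$ with $\theta$ interior, then $\theta_*\to\theta$ and the posterior of $y$ converges, with all moments, to $\mathcal N(0,G(\theta)^{-1})$.*

*Proof.* Now $\Delta=h(\theta')-h(\theta_*)=H'(\theta_*)y+O(|y|^2/\Gamma)$. The posterior on $Y=\Gamma(\Theta-\theta_*)$ is proportional to $r(\theta')e^{-l(y)-U(y)}$, where

$$l(y)=-\big(x-h(\theta_*)\big)\cdot H'(\theta_*)y,\qquad U(y)=\tfrac12\|\Delta\|^2+O\big(\|x-h(\theta_*)\|\,|y|^2/\Gamma\big).$$

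Since $\theta_*$ is a minimizer and $Y$ is convex, $l\ge0$ on $Y$. For small $c_0$ there are constants with $c_1|y|^2\le U\le c_2|y|^2$.

Put $\beta^2=c_1/(2c_2)<1$. Because $\beta Y\subset Y$ and $\beta l\le l$,

$$\int_Ye^{-l-U}dy\ \ge\ \int_{\beta Y}e^{-l-c_2|y|^2}dy\ \ge\ \beta^d\int_Ye^{-l-c_1|y|^2/2}dy.$$

Also $|y|^2e^{-l-U}\le Ce^{-l-c_1|y|^2/2}$. Dividing, and using that $r$ is bounded above and below, proves the moment bound.

If $x/\Gamma\to H(\theta)$, then $\|H(\theta_*)-H(\theta)\|\le2\|x/\Gamma-H(\theta)\|\to0$. Eventually $\theta_*$ is interior, so $l=0$. Moreover $U\to y^TGy/2$ pointwise, and dominated convergence applies. ∎

### 2. Proof of Theorem 3

In cases (a) and (c), Lemma 1 bounds the scaled quantities below by polynomials in $\|n\|$, uniformly in $\theta$. Limits may therefore be taken under the averages over $n$ and $\theta$.

*Case (a).* Here $s=\mathbb E[S(\theta')\mid x]$. For each component $j$, Lemma 1 gives

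$$\Gamma\big(s_j-S_j(\theta)\big)\to n\cdot H'G^{-1}\nabla S_j.$$

Hence $F\to F_0$. Since $\mathbb E_n[nS_j(\theta)]=0$, we also get $\Gamma g\to H'G^{-1}\nabla\Psi$. This vector has norm $\Gamma\sigma_\Psi$, which gives Eq. (12).

*Case (c).* Here $s=\Gamma\,\mathbb E[(n-\Delta)\cdot V(\theta')\mid x]$. The posterior mean of $\Delta$ tends to $H'G^{-1}H'^Tn$, the tangential part of $n$. Thus $s/\Gamma\to n\cdot V_\perp$. It follows that $F/\Gamma^2\to\langle\|V_\perp\|^2\rangle$ and $\mathbb E_n[ns]/\Gamma\to V_\perp$. Since $\psi=s/\sqrt F$, Eq. (14) follows.

*Case (b).* The score $s$ is the posterior density of $\theta^1$ at the cutoff. With $\tau=\Gamma(\lambda_0-\theta^1)$, this means $s/\Gamma=\int q(\tau,y_\perp)\,dy_\perp$.

We first find an integrable bound. We have $|\partial_{y^1}\ln q|\le C(1+\|n\|+|y|)$. For $\Gamma\lambda_0\ge1$, integrating $\partial_{y^1}[(y^1-\tau+1)q]$ over $\tau-1\le y^1\le\tau$ gives

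$$0\le\frac s\Gamma\le C\,\mathbb E\big[(1+\|n\|+|y|)\,1_{\{y^1\ge\tau-1\}}\mid x\big]\le\frac{C(1+\|n\|)^{d+3}}{(1+\tau)^2}.$$

The last step uses $1+\tau\le2+|y|$ on the indicated event, together with Lemma 1. This bound justifies the limits under the integrals over $n$, $\tau$ and $\theta_\perp$ below.

At the cutoff, put $\kappa=\sqrt{(G^{-1})_{11}}=\Gamma\sigma_{\theta^1}$. Define the unit vector $\nu=H'G^{-1}e_1/\kappa$, the standard normal variable $\zeta=\nu\cdot n$, and the decreasing function $R=\varphi/\Phi$. By Lemma 1,

$$s/\Gamma\to\kappa^{-1}R(a-\zeta),\qquad a=\tau/\kappa.$$

Gaussian integration by parts then gives $\mathbb E_n[ns]/\Gamma\to-\kappa^{-1}\nu\,\mathbb ER'(a-\zeta)$. The two integrals we need are

$$\int_0^\infty\mathbb E\,R(a-\zeta)^2\,da=\int\Phi R^2=J,\qquad-\int_0^\infty\mathbb E\,R'(a-\zeta)\,da=\int\varphi R=J.$$

Using $d\theta^1=\sigma_{\theta^1}da$, we obtain

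$$F\simeq Jw\,\langle1/\sigma_{\theta^1}\rangle_c,\qquad\int\rho\,\|\mathbb E_n[ns]\|\,dr\simeq Jw\,\langle\rho\rangle_c.$$

The square of the second quantity divided by the first is $\rho_{\rm eff}^2$. This proves Eq. (13). ∎

### 3. Proof of Theorem 4

*Mean of the score.* Differentiating $s_j=\mathbb E[S_j\mid x]$ with respect to the data gives

$$\Gamma\nabla_xs_j={\rm Cov}\big(\Gamma S_j(\theta'),\,h(\theta')\mid x\big).$$

Evaluate this at $x_\alpha=h(\theta)+\alpha\delta(\theta)+n$, with $0\le\alpha\le1$. By assumption $\|\delta\|\le C\Gamma/\sqrt N$, which is eventually below $c_0\Gamma/2$.

If $\|n\|\le c_0\Gamma/2$, Lemma 2 bounds the covariance by $C$. Otherwise it is at most $C\Gamma^2\le C\|n\|^2$. In both cases it is at most $C(1+\|n\|^2)$.

For fixed $n$, $\alpha$ and interior $\theta$, we have $x_\alpha/\Gamma\to H(\theta)$. By Lemma 2 the covariance tends to $\gamma_j=H'G^{-1}\nabla S_j$.

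Let $X=N^{-1/2}(\sum_is(x_i)-N\int sm)$. Its mean vanishes when $\delta=0$. With the error present, dominated convergence gives

$$\mathbb EX_j=\int dr\int_0^1d\alpha\ \mathbb E_n\big[\Gamma\nabla_xs_j(x_\alpha)\big]\cdot\frac{\sqrt N\,\delta}{\Gamma}=\frac{\sqrt N}{\Gamma}\int\gamma_j\cdot\delta\,dr+o(1).\tag{A1}$$

The function $s$ is uniformly bounded, and $s(h(\theta)+\delta+n)\to S(\theta)$ by Lemma 2. Lindeberg's theorem therefore gives $X-\mathbb EX\to\mathcal N(0,F_0)$.

*The hyper-posterior.* The log-likelihood ratio relative to $\lambda_0$ is

$$\ell(\lambda)=\sum_ik_\lambda(x_i)-N\int(r_\lambda-r)\,d\theta,\qquad k_\lambda(x)=\ln\mathbb E\Big[\frac{r_\lambda(\theta')}{r(\theta')}\,\Big|\,x\Big].$$

The function $k_\lambda$ and its first three $\lambda$-derivatives are bounded uniformly in $x$, $\lambda$ and $\Gamma$. At $x=h(\theta)+\delta+n$, Lemma 2 shows that they converge to those of $\ln[r_\lambda(\theta)/r(\theta)]$.

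Chebyshev's inequality and the bound on the first derivative now give

$$\frac{\ell(\lambda)}N\to\int\Big(r\ln\frac{r_\lambda}r-r_\lambda+r\Big)d\theta$$

uniformly in $\lambda$, in probability. The limit is continuous and strictly negative for $\lambda\ne\lambda_0$. Outside any fixed ball around $\lambda_0$, $e^\ell$ is thus exponentially small in $N$.

In the same way, $N^{-1}\partial_\lambda^2\ell(\lambda_0)\to-F_0$. Taylor's theorem gives

$$\ell(\lambda_0+u/\sqrt N)=u\cdot X-\tfrac12u^T\big(F_0+o_P(1)\big)u+O_P\big(|u|^3/\sqrt N\big).$$

On a small fixed ball in $\lambda$, this is at most $u\cdot X-c|u|^2$ with probability tending to one. Since $X$ is bounded in probability, dominated convergence shows that the posterior of $u$ approaches $\mathcal N(F_0^{-1}X,F_0^{-1})$ in total variation.

Finally, $F\to F_0$ and $Z=(F^{-1}X)_1/\varsigma$. Equation (A1) therefore gives Eq. (8) with the stated $g$. The maximization over $\delta$ is the same as in Theorem 2. ∎

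## Appendix B: Proof of Theorem 5

*Attainability.* For an allowed $\chi$, form $Z_\chi$ as in Eq. (4). The proof of Theorem 2 shows that under the first hypothesis $Z_\chi$ is asymptotically normal, with variance $\|\chi\|_m^2$ and mean $\int g_\chi\cdot v\,dr\le B(\chi)$. Under the second, (R1) and Le Cam's third lemma give the same variance and mean $\int\chi\,(u\cdot s)\,m=t$.

If $t>B(\chi)$, a threshold midway between $B(\chi)$ and $t$ has risk at most $\Phi[-(t-B(\chi))/(2\|\chi\|_m)]$. A coin toss has risk $1/2$. Hence the infimum of the risk is at most $\Phi(-T/2)$.

*Lower bound.* The family $\varphi(x-h-\eta v)\,r(d\theta)$ is differentiable in quadratic mean at $\eta=0$, with score $v\cdot(x-h)$. Marginalization preserves this property and replaces the score by its conditional expectation [24]. The score of the observed data on $\mathcal D$ is therefore

$$a_v(x)=\mathbb E\big[v(\theta)\cdot(x-h(\theta))\mid x\big].$$

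It satisfies $\int\chi\,a_v\,m=\int g_\chi\cdot v\,dr$, and $\|a_v\|_m^2\le\int\|v\|^2dr$ by Jensen's inequality.

Fix $u$ and $v$. By local asymptotic normality [19, Theorem 7.2], each hypothesis has log-likelihood ratio $Z_f-\|f\|_m^2/2+o_P(1)$ relative to the unperturbed model, with $f=a_v$ or $f=u\cdot s$. The log-likelihood ratio between the two hypotheses is thus asymptotically normal with variance $\|u\cdot s-a_v\|_m^2$. By the Neyman–Pearson lemma, the risk is at least $\Phi(-\|u\cdot s-a_v\|_m/2)$.

The functions $u\cdot s-a_v$ form a convex set. By the separation theorem, its distance from the origin is

$$\inf_{u,v}\|u\cdot s-a_v\|_m=\sup_{\|\chi\|_m\le1}\ \inf_{u,v}\int\chi\,(u\cdot s-a_v)\,m.$$

The inner infimum is $-\infty$ unless $\int\chi s_jm=0$ for all $j\ne1$. In that case it equals $t\varsigma\int\chi s_1m-B(\chi)$, which can be positive only if $\int\chi s_1m>0$. Rescaling $\chi$ shows that the distance is $T$. This proves the first claim.

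*Equation (16).* The choice $\chi=\psi$ gives $T\ge t-B$.

For the upper bound, let $v$ be the worst error of Theorem 2. Decompose $a_v=u_0\cdot s+a_\perp$, with $a_\perp$ orthogonal to every $s_j$. Since $\int\psi\,a_v\,m=B$, we have $u_0^1=B\varsigma$ and

$$\|a_\perp\|_m^2\le\|a_v\|_m^2-B^2\le2N\mathfrak M\int\rho^2dr-B^2.$$

The vector $u=u_0+(t-B)F^{-1}e_1/\varsigma$ has $u^1=t\varsigma$, and $u\cdot s-a_v=(t-B)\psi-a_\perp$. The two terms are orthogonal, which gives the upper bound. ∎
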